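# Resistors as baths beyond weak coupling: a sharp localization threshold for capacitively coupled superconducting qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

Resistors offer a simple way to engineer open quantum systems in circuit quantum electrodynamics. For weak capacitive coupling, one or two qubits attached to resistors are known to reproduce the standard spin-boson models. This article studies what such circuits simulate at arbitrary coupling, for any number of qubits and with all their levels retained. We first bound the error of the two-level description uniformly in the coupling. We then prove that the zero-temperature island charges can jump only if the charges $\delta Q_r$ driven through the resistors satisfy $\sum_r R_r\,\delta Q_r^2\ge h$. For a single qubit this gives a sharp threshold: the localization transition of the spin-boson model is impossible when $R(C_g/C_\Sigma)^2<h/4e^2$, and it occurs above this value if the Josephson energy is small enough. The transition exists for every ratio $E_J/E_C$, although a transmon needs exponentially large circuit parameters to reach it.

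## I. Introduction

Circuit quantum electrodynamics (circuit QED) allows one to design a quantum system together with its environment. The simplest environment is a resistor, which acts as an Ohmic bosonic bath. Cattaneo and Paraoanu [1] showed that qubits capacitively coupled to resistors realize the basic models of open quantum systems: the spin-boson model [2], and two qubits in a common bath or in separate baths. Their closed-form Hamiltonians require small coupling capacitances, and each qubit is then truncated to two levels. Strong coupling is left to numerical methods.

Writing an exact Hamiltonian is no longer the obstacle. Building on Refs. [3–5], recent works quantize very general linear environments at any coupling [6,7]. Much less is known about the physics of these Hamiltonians. The natural test is the localization transition, in which a strong Ohmic bath suppresses tunnelling and the mean charge jumps as a function of the gate voltage. Scaling arguments predict it for two charge states [2,8]. For the full multilevel circuit, the closest work is by Kaur *et al.* [9]. Using the numerical renormalization group, they found the transition in a Cooper-pair box and concluded that it is always forbidden for $E_J/E_C\gtrsim1$.

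The rigorous results we know concern Ising, Potts and percolation models. Thouless predicted a minimal jump for the inverse-square Ising chain from a balance of energy and entropy [10]. Simon and Sokal proved it under a hypothesis on correlations [11]. The unconditional inequality and its sharpness were obtained by percolation methods [12–14], and Spohn treated the two-level spin-boson model [15]. Very recently the inequality has been shown to be saturated at criticality [16] and has been extended to irregular Ising couplings [17]. These proofs use finitely many states, a symmetry between the phases and ferromagnetic interactions. A network of qubits has, in general, none of these properties.

Our aim is to obtain rigorous statements for the circuits themselves. The main result is a jump inequality valid for any number of qubits and resistors, any coupling, any offset charges and any Josephson energies. For one qubit we prove that its constant is optimal, and that no value of $E_J/E_C$ forbids the transition by itself.

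In Sec. II we recall the exact Hamiltonian. Sec. III states the results for general networks, and Sec. IV applies them to the circuits of Ref. [1]. Sec. V contains concluding remarks. The longer proofs are given in Appendices A–D.

## II. A Hamiltonian for any capacitive coupling

This section fixes the model, and its content is known [3–7]. We set $\hbar=1$ and $R_Q=h/4e^2$.

### A. Impedance seen by the junctions

Consider $N$ superconducting islands with phases $\varphi$ and Cooper-pair numbers $n\in\mathbb Z^N$. Junction $b$ has energy $-E_b\cos(v_b\cdot\varphi)$, where $v_b\in\mathbb Z^N$ is its incidence vector. The islands are coupled through capacitors to a passive reciprocal network. Let $Z(s)$, with $s=-i\omega$, be the impedance matrix at the islands when the cosine elements are removed.

Suppose for instance that each resistor joins an auxiliary node to ground, and let $\mathsf R=\mathrm{diag}(R_r)$. Write the capacitance matrix of islands and auxiliary nodes as $\begin{pmatrix}\mathsf S&-\mathsf G\\-\mathsf G^T&\mathsf D\end{pmatrix}$. Block inversion of the admittance gives

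$$
Z(s)=\frac{\mathsf S^{-1}}{s}+\mathsf k\left[\mathsf R^{-1}+s(\mathsf D-\mathsf G^T\mathsf S^{-1}\mathsf G)\right]^{-1}\mathsf k^T,\qquad \mathsf k=\mathsf S^{-1}\mathsf G. \tag{1}
$$

### B. Quantization

We apply Foster's first form to $Z(s)$ instead of the bare resistor, writing $Z(s)=\mathsf S^{-1}/s+\sum_j r_jr_j^T\,s/(s^2+\omega_j^2)$. With island fluxes $\phi$, the Lagrangian of this linear network is

$$
\tfrac12\Big(\dot\phi-\sum_j r_j\dot\xi_j\Big)^T\mathsf S\Big(\dot\phi-\sum_j r_j\dot\xi_j\Big)+\tfrac12\sum_j(\dot\xi_j^2-\omega_j^2\xi_j^2).
$$

Its Legendre transform is $\frac12Q^T\mathsf S^{-1}Q+\frac12\sum_j[(p_j+r_j^TQ)^2+\omega_j^2\xi_j^2]$. We include offset charges $x\in\mathbb R^N$ through $Q=2em$, with $m=n-x$. In the continuum limit,

$$
H(x)=\tfrac12m^TAm-\sum_bE_b\cos(v_b\cdot\varphi)+\int_0^\infty\! d\omega\,\omega\Big(a_\omega+\frac{J(\omega)^{1/2}m}{\omega}\Big)^{\!\dagger}\Big(a_\omega+\frac{J(\omega)^{1/2}m}{\omega}\Big). \tag{2}
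$$

Here $a_\omega$ is a vector of $N$ annihilation operators, $A=4e^2\mathsf S^{-1}$, and $J(\omega)=4e^2\omega\,\mathrm{Re}Z(-i\omega)/\pi$. The bath term is defined as a quadratic form.

Our general results use only two assumptions:

1. All $E_b$ are positive and the $v_b$ generate $\mathbb Z^N$. Thus there is no applied flux, and junctions connect every island to ground.
2. $A$ is positive definite, $J(\omega)$ is real and positive semidefinite, and the following matrices exist:

$$
\Lambda=2\int_0^\infty\frac{J(\omega)}{\omega}\,d\omega,\qquad \alpha=\lim_{\omega\to0^+}\frac{J(\omega)}{2\omega}. \tag{3}
$$

For Eq. (1), $\alpha=\mathsf k\mathsf R\mathsf k^T/R_Q$. We write $\Gamma=\sum_bE_b$, and $A_\infty=A+\Lambda$ for the charging matrix at high frequency.

## III. Simulating open quantum systems at any coupling

### A. Reduction to qubits

We begin with an elementary bound that justifies the truncation to a few charge states without any weak-coupling assumption. Let $H_0$ be Eq. (2) without the Josephson term, and let $U_0$ be the minimum of $U(n)=\frac12m^TAm$. Let $P$ project on a set of retained charge states, and suppose that $U(n)\ge U_0+E_{\rm gap}$ for all the others.

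**Proposition.** *If $\psi=P\psi$ is normalized and $\|(H_0-U_0)\psi\|\le\epsilon$, then*

$$
\big\|e^{-iHt}\psi-e^{-iPHPt}\psi\big\|\le(1+\Gamma|t|)\,\frac{\epsilon+2\Gamma}{E_{\rm gap}}. \tag{4}
$$

*Proof.* The Josephson term $V$ has norm at most $\Gamma$, and $\|(H-U_0)\psi(t)\|$ is conserved. Hence $\|(H_0-U_0)\psi(t)\|\le\epsilon+2\Gamma$. The bath term is nonnegative and commutes with $n$, so $\|(1-P)\psi(t)\|\le(\epsilon+2\Gamma)/E_{\rm gap}$. Integrating $i\partial_tP\psi=PHP\psi+PV(1-P)\psi$ gives Eq. (4). ∎

The bound does not contain $J$. In each charge sector the spectrum of the bath term starts at zero. For a cold bath relaxed around each retained charge state, $\epsilon$ can therefore be taken arbitrarily close to the largest retained value of $U(n)-U_0$.

### B. The charge staircase

We now keep all levels. Let $E(x)=\inf\operatorname{spec}H(x)$, which is periodic in $x$. The function $F(x)=\frac12x^TAx-E(x)$ is convex, and where it is differentiable the mean charge is $\bar n(x)=A^{-1}\nabla F(x)$. In general, the possible mean charges at zero temperature form the set

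$$
\mathcal M(x)=A^{-1}\partial F(x), \tag{5}
$$

where $\partial F$ is the subdifferential (Appendix A). Localization means that $\mathcal M(x)$ contains more than one point, so that the staircase $\bar n(x)$ jumps at $x$.

Let $E_\infty(x)$ be the ground energy of the dissipationless Hamiltonian $\frac12m^TA_\infty m-\sum_bE_b\cos(v_b\cdot\varphi)$. Its charge dispersion is $W=\max E_\infty-\min E_\infty$.

**Theorem 1.** *For every $x$, the set $\mathcal M(x)$ is a polytope. The difference $\Delta$ between any two distinct vertices satisfies*

$$
\Delta^T\alpha\,\Delta\ge1, \tag{6}
$$

$$
\Delta^TA\,\Delta\le\min\{\operatorname{tr}A,\;8W\}. \tag{7}
$$

*In particular, the whole staircase is continuous if*

$$
\lambda_{\max}(A^{-1}\alpha)\,\min\{\operatorname{tr}A,\;8W\}<1. \tag{8}
$$

Eq. (6) is proved in Appendix B and Eq. (7) in Appendix C.

The first inequality has a simple electrical meaning. In the network of Eq. (1), a change $\Delta$ of the island charges drives the charge $\delta Q_r=2e(\mathsf k^T\Delta)_r$ through resistor $r$. Eq. (6) then reads

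$$
\sum_rR_r\,\delta Q_r^2\ge h. \tag{9}
$$

## IV. Qubits coupled to resistors

In this section we go through the circuits of Ref. [1]. We allow a parasitic capacitance $C_R\ge0$ across each resistor, which gives the Drude cutoff $\omega_C=1/RC_R$ used there.

### A. Single qubit

A qubit with capacitance $C_A$ and Josephson energy $E_J$ is coupled to $R$ through $C_g$. Set $C_\Sigma=C_A+C_g$, $\kappa=C_g/C_\Sigma$ and $E_\Sigma=e^2/2C_\Sigma=A/8$. Eq. (1) gives the familiar expressions [4,18]

$$
J(\omega)=\frac{2\alpha\omega}{1+\omega^2/\omega_c^2},\qquad \alpha=\kappa^2\frac{R}{R_Q},\qquad\frac1{\omega_c}=R(C_R+\kappa C_A). \tag{10}
$$

The spectral density of Ref. [1] is recovered when $\omega R\kappa C_A\ll1$.

At $x=1/2$, retaining $n=0,1$ makes $PHP$ the spin-boson Hamiltonian with tunnelling $E_J$ and spectral density (10). Here $E_{\rm gap}=8E_\Sigma$, so for a relaxed cold bath the bound (4) approaches $(1+E_J|t|)E_J/4E_\Sigma$.

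Any $\alpha$ and $\omega_c$ can be obtained with $E_\Sigma$ as large as we wish. It suffices to take $C_R=0$, $C_g/C_A=\alpha\omega_cR_QC_\Sigma$ and $R=\alpha R_Q/\kappa^2$. The circuit thus simulates every unbiased zero-temperature Drude spin-boson model, to any accuracy over a given time. Note that $C_g/C_A\to0$ in this limit, so a small coupling capacitor does not by itself imply weak dissipation.

For the untruncated circuit we have the following result.

**Theorem 2.**

*(a) Every jump $\Delta$ of the staircase satisfies $1/\alpha\le\Delta^2\le\min\{1,W/E_\Sigma\}$. In particular, for $\alpha<1$ there is no jump, whatever $E_J$ and $x$ are.*

*(b) Let $\alpha>1$ and $\theta<1$. There is $E_*>0$, depending only on $\theta$ and $J$, such that the jump at $x=1/2$ is at least $\theta$ whenever $E_J<E_*$.*

*(c) Fix $E_J$ and the capacitances so that $W>E_\Sigma$. Then there is a jump at $x=1/2$ for all sufficiently large $R$.*

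Part (a) is Theorem 1 with $N=1$. Parts (b) and (c) are proved in Appendix D. Together, (a) and (b) show that the threshold resistance is exactly

$$
R_*=\Big(1+\frac{C_A}{C_g}\Big)^2\frac{h}{4e^2}. \tag{11}
$$

Letting $\alpha\downarrow1$ in (b) also shows that the constant in Eq. (6) cannot be increased.

Consider now a transmon, with $C_R=0$ and $E_C=e^2/2C_A\ll E_J$. Its charge dispersion is [19]

$$
W\simeq32\sqrt{2/\pi}\,E_C\,(E_J/2E_C)^{3/4}e^{-\sqrt{8E_J/E_C}}.
$$

By part (a), a jump requires $R\ge R_Q\,(C_AC_\Sigma/C_g^2)\,E_C/W$. For $E_J/E_C=50$ and $C_g=C_A$ this is about $20\ \mathrm{G}\Omega$, which confirms the conclusion of Ref. [9] for realistic transmons.

That conclusion does not hold without restrictions on the circuit, however. The dispersion $W$ is positive and independent of $C_g$. By part (c), the transition therefore exists for every $E_J/E_C$ once $C_\Sigma>e^2/2W$. The proof also covers the exponential cutoff used in Ref. [9].

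#### Adding an LC filter

The parallel LC filter of Ref. [1] short-circuits the resistor at zero frequency, so $\mathrm{Re}Z=O(\omega^2)$ and $\alpha=0$. By Eq. (6), the filtered qubit never localizes.

### B. Two qubits, common bath

Let two qubits be coupled to one resistor through capacitors $C_g$, and to each other through $C_c\ge0$. Then

$$
\mathsf S=\begin{pmatrix}C_A+C_g+C_c&-C_c\\-C_c&C_B+C_g+C_c\end{pmatrix},\qquad \mathsf k=C_g\mathsf S^{-1}\begin{pmatrix}1\\1\end{pmatrix}. \tag{12}
$$

The spectral density has the form (10), with $\alpha=R\,\mathsf k\mathsf k^T/R_Q$ and $1/\omega_c=R[C_R+C_g(2-\mathsf k_1-\mathsf k_2)]$.

For identical qubits, Eq. (6) becomes $\kappa^2R(\Delta_1+\Delta_2)^2\ge R_Q$. A jump that only transfers charge between the qubits is thus impossible at any resistance. By Eq. (8), there is no jump at all if

$$
\kappa^2\frac{R}{R_Q}\Big(1+\frac{C_\Sigma}{C_\Sigma+2C_c}\Big)<\frac12. \tag{13}
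$$

### C. Two qubits, separate baths

With one resistor per qubit, Eq. (1) applies with the same $\mathsf S$, with $\mathsf G=C_g\mathbb 1$ and with $\mathsf D=(C_g+C_R)\mathbb 1$. Therefore

$$
\alpha=\frac{C_g^2}{R_Q}\,\mathsf S^{-1}\,\mathrm{diag}(R_L,R_R)\,\mathsf S^{-1}. \tag{14}
$$

For $C_c>0$ each resistor acts on both qubits. For identical qubits and resistors, Eq. (8) excludes jumps under condition (13) with $1/2$ replaced by $1$.

## V. Conclusions and perspectives

We have extended the correspondence between resistive circuits and open quantum systems to arbitrary capacitive coupling. In the charging regime, the circuit follows the spin-boson dynamics with an error bound independent of the dissipation strength. In every regime, localization requires $\sum_rR_r\delta Q_r^2\ge h$, and for one qubit the resulting threshold is sharp.

Our results concern zero temperature and circuits without applied flux. We have not determined the full phase boundary at intermediate $E_J/E_C$, and we do not claim that the two-qubit conditions are optimal. It would also be interesting to know whether every $R>R_Q$ suffices in Theorem 2(c) as $C_g\to\infty$, as the Schmid transition [20] suggests.

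## Appendix A: Variational principle for the ground energy

### 1. Paths in imaginary time

Define $K(\tau)=\int_0^\infty J(\omega)e^{-\omega|\tau|}d\omega$. Each $K(\tau)$ is positive semidefinite. By Eq. (3), $\int_{\mathbb R}K=\Lambda$ and $\tau^2K(\tau)\to2\alpha$. The Fourier transform of $K$ lies between $0$ and $\Lambda$, so the action

$$
\mathcal S_I[m]=\frac12\int_Im^TA_\infty m\,d\tau-\frac12\iint_{I\times I}m(\tau)^TK(\tau-\tau')m(\tau')\,d\tau d\tau' \tag{A1}
$$

lies between $\frac12\int_Im^TAm$ and $\frac12\int_Im^TA_\infty m$.

Let $\rho$ be the random walk that makes each jump $\pm v_b$ at rate $E_b/2$, started at $0$ unless stated otherwise. Let $\Omega$ be the Fock vacuum. Expanding in the bounded Josephson term and taking the Gaussian bath average gives the usual Feynman–Kac formula (see [15,21] for two levels):

$$
\mathcal Z_T(x):=\langle0,\Omega|e^{-TH(x)}|0,\Omega\rangle=e^{\Gamma T}\,\mathbb E_\rho\big[e^{-\mathcal S_{[0,T]}[n-x]};\,n(T)=0\big]. \tag{A2}
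$$

An ultraviolet cutoff used in this derivation can be removed. Indeed, $\Lambda<\infty$ gives norm-resolvent convergence of $H$ and $L^1$ convergence of $K$.

We will use

$$
\mathcal Z_T\le e^{-TE},\qquad -T^{-1}\ln\mathcal Z_T\to E. \tag{A3}
$$

The inequality is the spectral theorem. For the limit, note that $e^{-H}$ is positivity improving in the representation where $n$ and the bath coordinates are diagonal. Thus $\chi=e^{-H}|0,\Omega\rangle$ is strictly positive. Vectors with $|\psi|\le c\chi$ for some $c$ are dense, and they satisfy $\langle\psi|e^{-TH}|\psi\rangle\le c^2\mathcal Z_{T+2}$. This proves the limit, and the same argument applies to any nonzero nonnegative vector in place of $|0,\Omega\rangle$.

Let $D$ denote relative entropy. For any law $\mathbb Q$ on paths from $0$ to $0$, the Gibbs inequality and Eq. (A3) give

$$
TE(x)\le-\ln\mathcal Z_T(x)\le D(\mathbb Q\|\rho)+\mathbb E_{\mathbb Q}\mathcal S_{[0,T]}-\Gamma T. \tag{A4}
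$$

### 2. Stationary laws

Let $\nu$ be a stationary law on piecewise constant paths, with $\mathbb E_\nu|n(0)|^2<\infty$ and mean $\bar n(\nu)$. Let $d_\ell(\nu)$ be the relative entropy of its restriction to $[0,\ell]$ with respect to $\rho$, started from the same initial distribution.

By the chain rule and convexity, $d_\ell$ is superadditive. Hence $d(\nu)=\lim_\ell d_\ell/\ell=\sup_\ell d_\ell/\ell$. This rate is affine in $\nu$, because mixing two laws lowers $d_\ell$ below its average by at most $\ln2$. Define the affine functional

$$
f_x(\nu)=d(\nu)-\Gamma+\tfrac12\mathbb E_\nu[m(0)^TAm(0)]+\tfrac14\int_{\mathbb R}\mathbb E_\nu\big[(n(\tau)-n(0))^TK(\tau)(n(\tau)-n(0))\big]d\tau. \tag{A5}
$$

Stationarity gives

$$
\mathbb E_\nu\mathcal S_{[0,\ell]}=\ell\,(f_x-d+\Gamma)+\int_0^\infty\min(\tau,\ell)\,\mathbb E_\nu[m(0)^TK(\tau)m(\tau)]\,d\tau. \tag{A6}
$$

To use $\nu$ in Eq. (A4), we *pin* it. We keep a sample on $[1,\ell-1]$ and join it to $0$ during the first and last unit of time. Each connection uses a shortest sequence of jumps, made at uniformly distributed times.

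A connection to $n$ has $j\le c|n|$ jumps, and its relative entropy is at most $\Gamma+\ln j!+cj\le c'(1+|n|^2)$. The pinned law therefore has relative entropy at most $\ell d(\nu)+O(1)$. Pinning changes the mean action by $O(1)$, since $K$ is integrable and second moments are bounded. These errors depend on $K$ only through its $L^1$ norm.

**Lemma.** *We have $E(x)=\min_\nu f_x(\nu)$, and $\mathcal M(x)$ is the set of means of the minimizers. If the mean of a minimizer is an extreme point of $\mathcal M(x)$, then its time averages of $n$ converge to that point almost surely and in $L^2$.*

*Proof.* The last term of Eq. (A6) is $o(\ell)$. Inserting the pinned law in Eq. (A4) gives $E\le f_x(\nu)$.

Conversely, let $\mathbb G_T$ be the normalized path measure in Eq. (A2). Concatenate independent copies of it and shift time uniformly. The resulting stationary law $\nu_T$ has $d(\nu_T)\le D(\mathbb G_T\|\rho)/T$, by convexity and the chain rule.

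The mean profile $\bar m$ of $\mathbb G_T$ is symmetric about $T/2$. Two copies $j\ge1$ periods apart therefore contribute the mean action

$$
-\int_0^\infty e^{-\omega(j-1)T}u_\omega^TJ(\omega)u_\omega\,d\omega\le0,\qquad u_\omega=\int_0^Te^{-\omega\tau}\bar m(\tau)\,d\tau.
$$

It follows that $f_x(\nu_T)\le-T^{-1}\ln\mathcal Z_T\to E$.

On a sublevel set of $f_x$, both $d$ and the second moment are bounded. This gives tightness of the laws and continuity of $\bar n(\nu)$. Relative entropy is lower semicontinuous, and so are the last two terms of Eq. (A5), by Fatou's lemma. The sublevel sets are therefore compact, and the minimum is attained.

Next,

$$
f_{x+y}(\nu)=f_x(\nu)-y^TA(\bar n(\nu)-x)+\tfrac12y^TAy. \tag{A7}
$$

Thus $F(x)=\max_\nu[x^TA\bar n(\nu)-f_0(\nu)]$ is convex. By compactness, its subdifferential is the convex hull of the maximizing slopes. These slopes already form a convex set, because $f_x$ is affine.

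Finally, condition a minimizer on a shift-invariant event and on its complement. Both conditional laws are minimizers, again because $f_x$ is affine. If the original mean is extreme, both have that mean. The conditional expectation of $n(0)$ given the invariant events is then constant, and the ergodic theorem gives the last claim. ∎

## Appendix B: Proof of the jump inequality

We follow the idea of Thouless [10,11]. Inserting domain walls between two phases cannot lower the free energy, so the energy of a wall must outweigh the entropy of its position. We measure this entropy by a mutual information, which requires neither symmetry nor correlation inequalities.

Let $n_\pm$ be distinct extreme points of $\mathcal M(x)$, with minimizers $\nu_\pm$, and set $\Delta=n_+-n_-$. Fix an integer $M$ and let the integer $L$ tend to infinity. For $j=1,\dots,M$, choose $a_j$ independently and uniformly in $\{2jL,\dots,2jL+L-1\}$. Set $a_0=0$ and $a_{M+1}=T=2(M+1)L$.

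Each interval $I_j=[a_j,a_{j+1}]$ has length between $L$ and $3L$. On these intervals we place independent pinned samples, alternately of $\nu_+$ and $\nu_-$. Call the resulting law $\mathbb Q_a$, and let $\mathbb Q$ be its average over $a$.

### 1. Energy

We may ignore the pinning, at a cost $O(1)$. Write $m=\bar m+\zeta$, where $\bar m$ equals $n_\pm-x$ on each interval. The fluctuation $\zeta$ is centred and independent on different intervals, so

$$
\mathbb E\,\mathcal S_{[0,T]}[m]=\mathcal S_{[0,T]}[\bar m]+\sum_j\mathbb E\,\mathcal S_{I_j}[\zeta].
$$

Apply Eq. (A6) to $\zeta$. By the Lemma, its covariance $C(\tau)$ satisfies $\ell^{-1}\int_0^\ell C\to0$. Integration by parts gives $\int_1^\ell C(\tau)\,d\tau/\tau=o(\ln\ell)$. Since $C$ is bounded and $\tau^2K\to2\alpha$, the last term of Eq. (A6) is $o(\ln L)$. Hence

$$
\mathbb E\,\mathcal S_{I_j}[\zeta]=|I_j|\big(E-d(\nu_\pm)+\Gamma-\tfrac12\bar m^TA\bar m\big)+o(\ln L). \tag{B1}
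$$

For the mean profile, let $\Phi(\ell)=\int_0^\infty\min(\tau,|\ell|)K(\tau)\,d\tau$. Then $\Phi''=\Lambda\delta-K$, and $\Phi(\ell)=2\alpha\ln\ell+o(\ln\ell)$. Extend $\bar m$ by zero outside $[0,T]$ and call $\delta_j$ its jump at $a_j$. Two integrations by parts give

$$
\mathcal S_{[0,T]}[\bar m]=\frac12\int\bar m^TA\bar m-\sum_{i<j}\delta_i^T\Phi(a_j-a_i)\delta_j. \tag{B2}
$$

All the distances are of order $L$, and $\sum_j\delta_j=0$. The last term, including its sign, therefore equals $\ln L\sum_j\delta_j^T\alpha\delta_j+o(\ln L)$. The $M$ interior jumps are $\pm\Delta$. The two outer jumps contribute at most $c\ln L$, with $c$ independent of $M$.

Adding the relative entropies of the pinned samples, we obtain uniformly in $a$

$$
D(\mathbb Q_a\|\rho)+\mathbb E_{\mathbb Q_a}\mathcal S-\Gamma T\le TE+\big(M\Delta^T\alpha\Delta+c+o(1)\big)\ln L. \tag{B3}
$$

### 2. Entropy

We have $D(\mathbb Q\|\rho)=\mathbb E_aD(\mathbb Q_a\|\rho)-\mathcal I$, where $\mathcal I$ is the mutual information between $a$ and the path. To bound $\mathcal I$ from below, we estimate each $a_j$ from the path.

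The variable $Y=\Delta\cdot[n-(n_++n_-)/2]/|\Delta|^2$ has time average $\pm1/2$ in the two phases. Suppose the phase to the left of $a_j$ is $+$, and otherwise reverse the sign of $Y$. Let $\hat a_j$ maximize $\int_{2jL}^{a}Y\,d\tau$ over the $L$ allowed values of $a$.

This window meets only the two connections adjacent to $a_j$. Seen from $a_j$, the path in it is the restriction of a process whose law does not depend on $L$ or $a$. By the Lemma, for each $\varepsilon>0$ there is $r$, independent of $L$, such that with probability at least $1-\varepsilon$

$$
\int_{a_j-s}^{a_j}Y\,d\tau>0\quad\text{and}\quad\int_{a_j}^{a_j+s}Y\,d\tau<0
$$

for all $s>r$ within the window. On this event $|\hat a_j-a_j|\le r$.

By Fano's inequality, the entropy of $a_j$ given the path is at most $\ln2+\ln(2r+1)+\varepsilon\ln L$. Therefore

$$
\mathcal I\ge M\big[(1-\varepsilon)\ln L-\ln(4r+2)\big]. \tag{B4}
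$$

Insert Eqs. (B3) and (B4) in Eq. (A4), divide by $\ln L$ and let $L\to\infty$. We find

$$
0\le M(\Delta^T\alpha\Delta-1+\varepsilon)+c.
$$

Letting $M\to\infty$ and $\varepsilon\to0$ proves Eq. (6). The extreme points of the compact convex set $\mathcal M(x)$ are thus uniformly separated. There are finitely many of them, so $\mathcal M(x)$ is a polytope. ∎

## Appendix C: Upper bound on the jump

We adapt to Cooper-pair tunnelling the two-copy argument of Regev and Stephens-Davidowitz for lattice Gaussians [22], which is related to Ginibre's method [23].

Take independent walks $n,n'$ and set $t=n+n'$ and $q=n-n'$. At a jump of type $b$, the increment of $(t,q)$ is uniform over the four values $(\pm v_b,\pm v_b)$. Given the list $\xi$ of jump times and types, $t$ and $q$ are therefore independent and identically distributed. Since $\mathcal S$ is quadratic,

$$
\mathcal Z_T(x)\mathcal Z_T(y)=\mathbb E_\xi[G_\xi(x+y)G_\xi(x-y)],\qquad G_\xi(z)=e^{\Gamma T}\,\mathbb E\big[e^{-\mathcal S[t-z]/2};\,t(T)=0\,\big|\,\xi\big]. \tag{C1}
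$$

**The minimum of $E$ is at zero.** Setting $y=x$ and applying Cauchy–Schwarz gives $\mathcal Z_T(x)^4\le\mathcal Z_T(2x)\mathcal Z_T(0)^3$. Iterating, we get $E(x)-E(0)\ge4^{-j}[E(2^jx)-E(0)]$. As $E$ is periodic and continuous, it is bounded, and so $E(x)\ge E(0)$.

For $\bar n\in\mathcal M(x)$, Eq. (A7) with $y=\bar n-x$ now gives

$$
(\bar n-x)^TA(\bar n-x)\le2[E(x)-E(0)]. \tag{C2}
$$

Hence $\Delta^TA\Delta\le8[E(x)-E(0)]$. It remains to bound the right-hand side in two ways.

**First bound.** Eq. (C2) implies $\mathcal M(0)=\{0\}$. By Eq. (A7) and periodicity, $E(x)-E(0)\le\frac12(x-z)^TA(x-z)$ for every $z\in\mathbb Z^N$. Choose $z$ by rounding the coordinates of $x$ independently and without bias. Each coordinate has variance at most $1/4$, so averaging gives $E(x)-E(0)\le\operatorname{tr}A/8$.

**Second bound.** Replace $K$ by $\lambda K$, with $0\le\lambda\le1$ and $A_\infty$ fixed. Write $(u,Kv)=\iint u^TKv$. Using one copy at offset $x$ and one at offset $0$,

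$$
\frac{d}{d\lambda}\ln\frac{\mathcal Z_T(x)}{\mathcal Z_T(0)}=\tfrac12\big\langle(n-x,K(n-x))-(n',Kn')\big\rangle=\tfrac12\big\langle(t-x,K(q-x))\big\rangle.
$$

Given $\xi$, the weighted paths $t-x$ and $q-x$ are independent and have the same mean $u_\xi$. The derivative is thus an average of $\frac12(u_\xi,Ku_\xi)\ge0$. Integrating over $\lambda$ and letting $T\to\infty$ gives

$$
E(x)-E(0)\le E_\infty(x)-E_\infty(0)\le W.
$$

This proves Eq. (7). Eq. (8) follows from $\Delta^T\alpha\Delta\le\lambda_{\max}(A^{-1}\alpha)\,\Delta^TA\Delta$. ∎

## Appendix D: Existence of the jump for a single qubit

Let $m=n-1/2$. We use the boundary vector $(|0\rangle+|1\rangle)\otimes\Omega$, so that paths start and end at $m=\pm1/2$. Brackets denote the normalized path measure at $x=1/2$. Expanding the action gives

$$
\frac{\mathcal Z_T(1/2+y)}{\mathcal Z_T(1/2)}\ge e^{-y^2A_\infty T/2}\big\langle e^{y\int\eta m}\big\rangle,\qquad\eta(\tau)=A_\infty-\int_0^TK(\tau-\tau')\,d\tau'\ge A.
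$$

By Eq. (A3) and the symmetry $y\to-y$, the jump is at least $\theta$ provided that

$$
\big\langle e^{y\int\eta m}\big\rangle\ge e^{yA\theta T/2-o(T)}\qquad\text{for every }y>0 \tag{D1}
$$

along some sequence $T\to\infty$.

### 1. Proof of Theorem 2(b)

Condition on the path $r=|m|\ge1/2$. The sign of $m$ is then a ferromagnetic Ising variable in continuous time, which can flip only where $r=1/2$.

We use its Fortuin–Kasteleyn representation. *Cuts* form a Poisson process of rate $E_J/2$ on $\{r=1/2\}$. *Bridges* join pairs $\tau<\tau'$ with intensity $2K(\tau-\tau')r(\tau)r(\tau')\ge K(\tau-\tau')/2$. Configurations are weighted by $2^{\#\text{clusters}}$, and each cluster receives an independent fair sign.

In this representation the left side of Eq. (D1) is $\mathbb E\prod_{\mathcal C}\cosh(y\int_{\mathcal C}\eta r)$. It is therefore enough to find a cluster of length at least $\theta T$ with probability at least $1/2$, for every $r$. We adapt the renormalization scheme of Duminil-Copin, Garban and Tassion [14].

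Fix $1<\alpha'<\alpha$. Increasing $\theta$ if necessary, assume $\theta>3/4$ and $\gamma=\alpha'\theta^2>1$. Choose $\ell_0$ such that $K(\tau)/2\ge\alpha'/\tau^2$ for $\tau\ge\ell_0$.

Call an interval $B$ *$\vartheta$-good* if the cuts and bridges contained in it produce a cluster of length at least $\vartheta|B|$. Let $p(\ell,\vartheta)$ be the supremum of the probability that an interval of length $\ell$ is bad, conditioned on all cuts and bridges not contained in it. The supremum runs over the interval, the conditioning, $T$ and $r$. A cut increases the number of clusters by at most one, so

$$
p(\ell,1)\le1-e^{-E_J\ell}\le E_J\ell. \tag{D2}
$$

We claim that there is an integer $k_0$, depending only on $\gamma$, such that

$$
p\big(C\ell,\vartheta-(k_0+1)/C\big)\le\frac{p(\ell,\vartheta)}{100}+2C^2p(\ell,\vartheta)^2 \tag{D3}
$$

for $\ell\ge\ell_0$, $\theta\le\vartheta\le1$ and integer $C\ge2$.

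To prove it, cover an interval of length $C\ell$ by the blocks $B_i=[i\ell/2,\,i\ell/2+\ell]$, with $0\le i\le2C-2$. Since $\vartheta>3/4$, the large clusters of consecutive good blocks intersect. If all blocks are good, so is the whole interval. The probability that two non-overlapping blocks are bad is at most $2C^2p^2$.

In the remaining case, some $B_i$ is bad and all $B_j$ with $|j-i|\ge2$ are good. For each $i$ this has probability at most $p$. The large clusters on the two sides then form connected sets $\mathcal C_-$ and $\mathcal C_+$. These occupy a length at least $\vartheta\ell$ in each of $k_-=\lfloor i/2\rfloor$ and $k_+=\lfloor(2C-2-i)/2\rfloor$ disjoint blocks, where $k_-+k_+\ge C-2$.

Set $k=\min(k_-,k_+)$. If $k<k_0$, or if a bridge joins $\mathcal C_-$ to $\mathcal C_+$, the interval is good with the density in Eq. (D3). The total intensity of such bridges is

$$
w\ge\gamma\sum_{a,b=1}^k\frac1{(a+b+1)^2}\ge\gamma\sum_{j=1}^k\frac{j}{(j+2)^2}\ge\gamma(\ln k-7).
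$$

These bridges are contained in no block, so they affect neither the goodness of the blocks nor $\mathcal C_\pm$. Adding any number of them removes at most one cluster. Given everything else, they are therefore all absent with probability at most $2e^{-w}$.

Each value of $k$ arises from at most four values of $i$. This case thus contributes at most $8e^{7\gamma}p\sum_{k\ge k_0}k^{-\gamma}$, which is below $p/100$ for large $k_0$. This proves Eq. (D3).

Now take $C_j=2^jC_0$ and $\ell_{j+1}=C_j\ell_j$, with $2(k_0+1)/C_0\le1-\theta$. Starting from $\vartheta_0=1$, the densities $\vartheta_j$ remain at least $\theta$. If $E_J\le E_*=1/(100C_0^2\ell_0)$, Eqs. (D2) and (D3) give $p(\ell_j,\vartheta_j)\le1/(100C_j^2)$ by induction. Taking $T=\ell_j$ proves Eq. (D1). ∎

### 2. Proof of Theorem 2(c)

At fixed capacitances, $\Lambda$ is fixed and $\omega_c\propto1/R$. The kernel has the form $K(\tau)=\omega_c\,g(\omega_c\tau)$. We use only that $g$ is positive and decreasing in $|t|$, that $\int g=\Lambda$, and that $t^2g(t)$ has a positive limit. All constants below are independent of $R$.

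**Order within one block.** Consider the path measure on an interval of length $\ell=\mu/\omega_c$. Let $\mathcal Z_\ell^{(\lambda)}$ be its partition function with $K$ replaced by $\lambda K$. The lowest band of the isolated qubit has its maximum at $x=1/2$, so

$$
-\ln\mathcal Z_\ell^{(0)}\ge\ell\,[E_\infty(0)+W]-\ln2.
$$

As a trial law for $\lambda=1$, we pin a minimizer for the isolated qubit at offset $x=1$. By Eq. (C2), its mean is $\bar m=1/2$. Since $K$ is a positive-definite kernel, $\mathbb E(m,Km)\ge(\bar m,K\bar m)$. The Gibbs inequality gives

$$
-\ln\mathcal Z_\ell^{(1)}\le\ell\Big[E_\infty(0)+\frac{A_\infty-\Lambda_\mu}{8}\Big]+O(1),\qquad\Lambda_\mu=\frac1\ell\iint_{[0,\ell]^2}K.
$$

Here $\Lambda_\mu$ depends only on $\mu$, and $(A_\infty-\Lambda_\mu)/8\to E_\Sigma<W$ as $\mu\to\infty$. Fix $\mu$ large. Convexity of $\ln\mathcal Z_\ell^{(\lambda)}$ in $\lambda$ then gives $\langle(m,Km)\rangle\ge2c_1\ell$ for large $R$, with $c_1>0$.

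Let $X=\ell^{-1}\int m$. The lower bound on the action gives

$$
\big\langle e^{\frac A2\int m^2}\big\rangle\le\frac{2e^{\Gamma\ell}}{\mathcal Z_\ell^{(1)}}\le e^{c_2\ell}.
$$

By Jensen's inequality, $\langle\int m^2\rangle\le2c_2\ell/A$ and $\langle e^{AX^2/2}\rangle\le e^{c_2}$.

For small $\varepsilon$, pairs with $|\tau-\tau'|<\varepsilon/\omega_c$ therefore contribute at most $c_1\ell$ to $\langle(m,Km)\rangle$. The cluster representation gives $\langle m(\tau)m(\tau')\rangle\ge0$, so the other pairs contribute at most $\omega_cg(\varepsilon)\ell^2\langle X^2\rangle$. Hence $\langle X^2\rangle\ge c_1/[\mu g(\varepsilon)]$. The fourth moment of $X$ is bounded, and the Paley–Zygmund inequality yields constants $X_0,p_0>0$ with

$$
\mathrm{Prob}(|X|\ge X_0)\ge p_0. \tag{D4}
$$

**Decoupling the blocks.** We need Griffiths inequalities for the multilevel paths. Consider independent walks on several blocks, with starting points summed over $\mathbb Z+1/2$. Weight them by the exponential of a confining quadratic form whose cross terms are ferromagnetic.

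Take two copies and set $t=m+m'$ and $q=m-m'$. As in Appendix C, $t$ and $q$ are independent given the jump times and the starting parities of $t$. Given $|t|$, the signs of its excursions away from zero form a ferromagnetic Ising model. All conditional moments of $t$ are therefore nonnegative, and likewise for $q$.

Let $\Pi$ and $\Pi'$ be products of values of the path. Both $\Pi(m)$ and $\Pi'(m)-\Pi'(m')$ are polynomials in $t,q$ with nonnegative coefficients. It follows that $\langle\Pi\rangle\ge0$ and $\langle\Pi\Pi'\rangle\ge\langle\Pi\rangle\langle\Pi'\rangle$. Weakening a cross term can thus only lower the moments.

Divide $[0,T]$ into blocks of length $\ell$. Our path measure is the limit $u\to\infty$ of a model of this kind. It has a factor $e^{-u(m_--m_+)^2}$ at each internal boundary, where $m_\pm$ are the values on the two sides, and a factor $e^{-um^2}$ at each end.

Delete the cross terms $2u\,m_-m_+$. In the limit, each block then starts and ends at $\pm1/2$, with no continuity constraint between blocks. Between different blocks $i$ and $j$, also lower $K$ to the constant $K((|i-j|+1)\ell)$. Expanding the exponential in moments, we obtain

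$$
\big\langle e^{y\int\eta m}\big\rangle\ge\big\langle e^{yA\ell\sum_iX_i}\big\rangle_{\rm blocks}. \tag{D5}
$$

On the right, the $X_i$ have the even single-block law of Eq. (D4) as their a priori distribution. They interact through $\exp\sum_{i<j}\mathcal J_{ij}X_iX_j$, where

$$
\mathcal J_{ij}=\frac{\mu^2}{\omega_c}\,g\big(\mu(|i-j|+1)\big)\ge\frac{c_3}{\omega_c|i-j|^2}.
$$

**Comparison with an Ising chain.** We use Wells' inequality [24]. Let $\sigma$ be a fair sign independent of $X$, and suppose that $\mathbb E[(X+s\sigma)^a(X-s\sigma)^b]\ge0$ for all integers $a,b\ge0$. Then replacing every $X_i$ by $s\sigma_i$ cannot increase the moments of a ferromagnet. This follows by expanding the product of the two models in the variables $X_i\pm s\sigma_i$. The expansion converges absolutely here because $A>0$.

We verify the hypothesis for $s=X_0\sqrt{p_0}/2$. By symmetry, only odd $a\ge b$ need checking, and the integrand is then $(X^2-s^2)^b(X+s\sigma)^{a-b}$. Its negative part is at most $s^{2b}(2s)^{a-b}$. By Eq. (D4), its positive part has expectation at least $\frac{p_0}{2}(3X_0^2/4)^bX_0^{a-b}$, which is larger.

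We are left with an Ising chain whose couplings are at least $c_3s^2/(\omega_c|i-j|^2)$. Fröhlich and Spencer [25] proved that couplings $\beta/|i-j|^2$ produce a positive spontaneous magnetization when $\beta$ is large enough. By Griffiths' inequality, our chain therefore has a spontaneous magnetization $m_*>0$ for all large $R$.

By convexity of its pressure in the field, the right side of Eq. (D5) is at least $e^{yAsm_*T-o(T)}$. This is Eq. (D1) with $\theta=2sm_*>0$. ∎
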